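\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Altf}{\operatorname{Alt}_{\mathrm{f}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\acts}{\curvearrowright}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\begin{document}

\title{Sharp Schreier growth gaps for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

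\begin{abstract}
If two finitely generated groups have faithful actions of growth at most $f(n)$, their free product has one of growth at most $nf(n)$. Le Boudec, Matte Bon and Salo proved this, and showed that the bound is optimal when one factor is the alternating full group of a minimal expansive action of growth $f$. We extend their theorem beyond minimal actions: it suffices that some orbit be dense, or that some orbit be free, or that no orbit be finite. We show by an example that it fails for general expansive actions. We then prove that the bound $nf(n)$ is attained for every growth function $f$, and that a free product can raise the optimal exponent of growth by any real number in $[0,1]$. As a consequence we determine all non-decreasing functions $f$ for which the class of groups with a faithful action of growth at most $f$ is closed under free products.
\end{abstract}

\maketitle

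\section{Introduction}

Let $G$ be a finitely generated group, and write $B_G(n)$ for the set of elements of word length at most $n$. The \textbf{growth} of a $G$-set $X$, transitive or not, is the function
\[\vol_{G,X}(n)=\max_{x\in X}|B_G(n)\cdot x|.\]
For positive functions on $\N=\{1,2,\dots\}$, the notation $f_1\preccurlyeq f_2$ means that $f_1(n)\le Cf_2(Cn)$ for some integer $C$ and all $n$. The associated equivalence relation is denoted $\simeq$. By a \textbf{growth function} we mean an unbounded non-decreasing function equivalent to some $\vol_{G,X}$.

\begin{defin}[\cite{LBMB-solv,LBMBS}]
The class $\Class(f)$ consists of the finitely generated groups $G$ that have a faithful $G$-set $X$ with $\vol_{G,X}\preccurlyeq f$. The group $G$ has a \textbf{Schreier growth gap} $f$ if $\vol_{G,X}\succcurlyeq f$ for all faithful $G$-sets $X$. We call the gap \textbf{sharp} if moreover $G\in\Class(f)$.
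\end{defin}

Le Boudec, Matte Bon and Salo \cite{LBMBS} asked whether $\Class(f)$ is closed under free products. They showed that $G\ast H\in\Class(nf(n))$ for all $G,H\in\Class(f)$. Elaborating on work of Salo \cite{Salo}, they also gave a condition (orbits of controlled diameter) under which the factor $n$ can be saved. Their main theorem provides groups for which it cannot: if $G$ is the alternating full group of a \emph{minimal} expansive action of growth $f$ on the Cantor set, then $G\ast H$ has a Schreier growth gap $nf(n)$ for every non-trivial finitely generated $H$ \cite[Theorem 1.4]{LBMBS}. The same holds for the Houghton groups, with $f(n)=n$ \cite[Theorem 1.5]{LBMBS}. The proof for full groups uses Matte Bon's classification of their confined subgroups in the minimal case \cite{MB}.

This leaves several questions. Is minimality needed? For which $f$ is the bound $nf(n)$ attained, and can the loss lie strictly between $1$ and $n$? And for which $f$ exactly is $\Class(f)$ closed under free products? We answer them here.

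\subsection{The main results}

In the first statement, the standing assumptions are those under which Nekrashevych \cite{Nek} proved that the alternating full group is finitely generated (see \S\ref{subsec-full} for definitions).

\begin{thm}\label{t-full}
Let $\Gcal\acts Z$ be an expansive action of a finitely generated group on the Cantor set, all of whose orbits have at least five points. Let $G$ be its alternating full group, and $H$ any non-trivial finitely generated group. Then for every infinite orbit $O\subset Z$, the group $G\ast H$ has a Schreier growth gap $n\vol_{\Gcal,O}(n)$. Moreover it has a Schreier growth gap $n\vol_{\Gcal,Z}(n)$ in each of the following cases:
\begin{enumerate}
\item no orbit is finite;
\item some orbit is dense;
\item some point has trivial stabiliser in $\Gcal$;
\item $\Gcal=\Z$.
\end{enumerate}
\end{thm}

Each of (1) and (2) contains \cite[Theorem 1.4]{LBMBS}. In all four cases the gap is sharp whenever $H\in\Class(\vol_{\Gcal,Z})$. Unlike the examples in \cite{LBMBS}, the group $G$ may now be residually finite. This has the following consequence.

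\begin{cor}\label{c-full-shift}
The topological full group of the full shift $\{0,1\}^\Z$ has a finitely generated subgroup $G$ such that $G\ast\Z/2\Z$ embeds in the topological full group of no homeomorphism of the Cantor set.
\end{cor}

Thus the subgroups of the topological full group of the full shift are not closed under free products. By \cite[Theorem 3]{Salo}, this group therefore does not embed in itself with linear look-ahead, a point left open in the introduction of \cite{Salo}.

One would expect the gap $n\vol_{\Gcal,Z}(n)$ to hold without any of the conditions (1)--(4). This is false.

\begin{thm}\label{t-counter}
There is an expansive action $\Gcal\acts Z$ of a finitely generated group on the Cantor set, with all orbits of cardinality at least five and $\vol_{\Gcal,Z}(n)\simeq n^2$, whose alternating full group $G$ satisfies $G\ast G\in\Class(n^{5/2})$.
\end{thm}

Our second main result prescribes the optimal growth of a group and of its free products at the same time. The case $\rho=1$ says that the bound $nf(n)$ is attained for \emph{every} growth function $f$, with no regularity assumption.

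\begin{thm}\label{t-range}
Let $f$ be a growth function, and let $\rho$ be a function with $1\le\rho(n)\le n$ such that $\rho$ and $f/\rho$ are non-decreasing. There is a finitely generated group $G$ such that:
\begin{enumerate}
\item $G$ has a sharp Schreier growth gap $f(n)$;
\item for every non-trivial finitely generated group $H$, the group $G\ast H$ has a Schreier growth gap $nf(n)/\rho(n)$, which is sharp if $H$ is finite, cyclic, or equal to $G$.
\end{enumerate}
If $\rho$ is unbounded, then $G$ is residually finite.
\end{thm}

\begin{cor}\label{c-exponents}
Let $\alpha,\beta\ge1$ be real numbers. There is a group $G$ with a sharp gap $n^\alpha$ such that $G\ast G$ has a sharp gap $n^\beta$ if and only if $\alpha\le\beta\le\alpha+1$.
\end{cor}

We do not know whether the monotonicity assumptions in Theorem \ref{t-range} can be dropped. They play no role in the stability problem for the classes $\Class(f)$, which we can now solve. If $f$ is non-decreasing and $\Class(f)$ contains an infinite group, we may multiply $f$ by a constant and assume $f(n)\ge n$. Set
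\[\underline f(n)=\min_{1\le r\le n}\ n\left(\frac{2f(r)}{r}\right)^{n/r}.\]
Up to equivalence, this is the largest growth function below $f$ (Lemma \ref{l-largest}).

\begin{thm}\label{t-stability}
Let $f$ be non-decreasing, with $f(n)\ge n$. The class $\Class(f)$ is closed under free products if and only if $n\underline f(n)\preccurlyeq f(n)$. When $f$ is a growth function, this condition is equivalent to $nf(n)\simeq f(n)$. In all cases it forces $f(n)\ge n^{\varepsilon\log n}$ for some $\varepsilon>0$ and all large $n$.
\end{thm}

The last bound is optimal, since $f(n)=n^{\varepsilon\log n}$ satisfies $nf(n)\simeq f(n)$.

\subsection{Outline of the proofs}

As in \cite{LBMBS}, the lower bounds come from an element $c\in G$ that moves all points by a small distance, and has many short translates of its support that overlap little. In a faithful action of $G\ast H$, the support of $c$ must contain long chains of nearby points, and translating such a chain produces a large ball.

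For Theorem \ref{t-full} we find $c$ without classifying the confined subgroups of $G$. Letting the supports of $3$-cycles shrink to points, we embed the finitary alternating group of a cover $\Omega$ of the orbit $O$ into an ultrapower of $G$. The confined subgroups of that group are known, and they show that an action of small growth looks like a product $\Omega\times Y$. If $Y$ has unbounded orbits, this product already has the required growth. If not, a pigeonhole argument yields $c$. Theorem \ref{t-counter} exploits the fact that the bound on $Y$ may depend on $O$. These results are proved in Section \ref{sec-full}.

The groups of Theorem \ref{t-range}, constructed in Section \ref{sec-range}, are diagonal products of permutational wreath products. The two generators of the lamp group are placed far apart, an idea borrowed from Brieussel and Zheng \cite{BZ}, and their distance controls $\rho$. The matching upper bounds use the gluing construction of \cite{LBMBS}, with a finer count given in Section \ref{sec-bounds}.

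\section{Upper and lower bounds}\label{sec-bounds}

\subsection{Preliminaries}\label{subsec-prelim}

Generating sets are finite and symmetric, and a free product is generated by the union of the generating sets of its factors. We write $|g|$ for the word length, $d_G$ for the distance in the Schreier graph of a $G$-set, and $B_G(x,n)=B_G(n)\cdot x$. The \textbf{support} $\supp(g)$ of a permutation is the set of points that it moves. The symbols $\lesssim$ and $O(\cdot)$ hide constants that do not depend on the radius, nor on the member of the family of graphs under consideration.

A \textbf{coloured graph} is a graph whose edges are coloured by a finite set $S$, adjacent edges receiving distinct colours. Let $F$ be the free product of copies of $\Z/2\Z$ indexed by $S$. It acts on the vertices: a colour $s$ exchanges the endpoints of each edge of colour $s$, and fixes the other vertices. Up to loops, the graph is the Schreier graph of this action. Every graph $T$ of bounded degree can be coloured. Hence growth functions are, up to equivalence, the unbounded functions $\vol_T(n)=\max_x|B_T(x,n)|$ with $T$ of bounded degree. They satisfy $f(n)\gtrsim n$.

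For a reduced word $w=s_k\cdots s_1\in F$, let $I_w$ be the path that starts at a vertex $e$ and has successive colours $s_1,\dots,s_k$. Then $w$ is the only element of length at most $k$ that sends $e$ to the other end of $I_w$.

\subsection{Gluing}

The following condition compares displacement with volume at every scale.

\begin{defin}
Let $\varphi$ be non-decreasing. A finitely generated group $G$ belongs to $\D(\varphi)$ if there are a $G$-set $X$ with $\vol_{G,X}\preccurlyeq\varphi$ and an integer $C$ such that for every $g\ne1$ some $x\in X$ satisfies
\begin{equation}\label{e-D}
n\,|B_G(x,n)|\le C\,d_G(x,gx)\,\varphi(Cn)\qquad\text{for all }n\ge1.
\end{equation}
\end{defin}

Clearly $\Class(f)\subset\D(nf(n))$. If $\varphi\succcurlyeq n$, then \eqref{e-D} holds as soon as the orbit of $x$ has $O(d_G(x,gx))$ points. So in that case $\D(\varphi)$ contains the finite groups, and also $\Z$, acting on $\bigsqcup_k\Z/k\Z$.

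\begin{prop}\label{p-gluing}
If $G_1,G_2\in\D(\varphi)$, then $G_1\ast G_2\in\Class(\varphi)$.
\end{prop}

\begin{proof}
We use the construction of \cite[\S2.2]{LBMBS}. Choose $C$ such that the actions of both factors satisfy \eqref{e-D} and have growth at most $C\varphi(Cn)$. Let $g=g_q\cdots g_1$ be a non-trivial element in normal form. For each $k$ take a copy $X_k$ of the set on which the factor containing $g_k$ acts, and a point $x_k\in X_k$ that satisfies \eqref{e-D} for $g_k$. Put $d_k=d(x_k,g_kx_k)\ge1$. Identify $g_kx_k$ with $x_{k+1}$ for $k<q$, and let each factor act trivially outside its own copies. We obtain an action of $G_1\ast G_2$ in which $gx_1=g_qx_q\ne x_1$.

Let $B$ be a ball of radius $n$, and let $a$ and $b$ be the least and the greatest $k$ such that $B$ meets $X_k$. Each $X_k$ is isometrically embedded, so $B\cap X_k$ has diameter at most $2n$ in $X_k$. For $a<k<b$ the ball $B$ contains $x_k$ and $g_kx_k$, whence $\sum_{a<k<b}d_k\le2n$. Therefore
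\[|B|\le 2C\varphi(2Cn)+\sum_{a<k<b}\frac{Cd_k\,\varphi(2Cn)}{2n}\le3C\varphi(2Cn).\]
The disjoint union of these actions over all $g\ne1$ is faithful and obeys the same bound.
\end{proof}

\subsection{Supports}

From now on $L=G\ast H$, and $t$ is a non-trivial generator of $H$. For every non-trivial $c\in G$, the element $ctct^{-1}$ has infinite order. The next lemma isolates the first step in the proof of \cite[Proposition 3.2]{LBMBS}.

\begin{lem}\label{l-chain}
Let $X$ be an $L$-set and $D\ge1$. Let $c$ be a permutation of $X$ such that $d_L(x,cx)\le D$ for all $x$, and such that the permutation $h=ctct^{-1}$ has infinite order. Then for every $m\ge1$, some ball of radius $8Dm$ contains $m$ points of $\supp(c)$.
\end{lem}

\begin{proof}
There is $x$ such that $x,hx,\dots,h^{2m-1}x$ are distinct. These points lie in $\supp(c)\cup t\supp(c)$, and within distance $(2m-1)(2D+2)$ of $x$. Either $m$ of them belong to $\supp(c)$, or $m$ of their images under $t^{-1}$ do.
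\end{proof}

\section{Schreier growth gaps without minimality}\label{sec-full}

\subsection{A criterion}

Fix a non-principal ultrafilter $\omega$ on $\N$. The ultrapower $X^\omega$ of a set $X$ is the set of sequences in $X$, modulo equality for $\omega$-almost all indices. If $X$ is a $G$-set, then $G^\omega$ acts on $X^\omega$. We identify $G$ with the constant sequences in $G^\omega$. Since $B_G(n)$ is finite, we have $\vol_{G,X^\omega}=\vol_{G,X}$.

Let $G$ be finitely generated and $\Omega$ an infinite transitive $G$-set. Let $N=\Altf(\Omega)$ be the group of even permutations of $\Omega$ with finite support, on which $G$ acts by conjugation. We consider two conditions.
\begin{itemize}
\item[(H1)] There is an injective homomorphism $\iota\colon N\to G^\omega$ with $\iota(g\sigma g^{-1})=g\iota(\sigma)g^{-1}$ for all $g\in G$ and $\sigma\in N$.
\item[(H2)] There are an integer $r\ge1$, a subgroup $K\le G$ with a generating set contained in $B_G(r)$, and non-empty sets $\Omega_0,\Omega_1\subset\Omega$, such that $K$ fixes $\Omega_0$ pointwise, $B_G(r)\Omega_1=\Omega$, and $d_K(z,z')\le r\,d_G(z,z')$ for all $z,z'\in\Omega_1$.
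\end{itemize}
Under (H2) we set $v(n)=\max_{z\in\Omega_0}|B_G(z,n)|$.

\begin{prop}\label{p-criterion}
Assume (H1) and (H2), and let $H$ be non-trivial and finitely generated. For every faithful action of $L=G\ast H$ on a set $X$, there is $C$ such that $nv(n)\le C\vol_{L,X}(Cn)$ for all $n$. If neither $G$ nor $K$ has a proper subgroup of finite index, then $C$ depends only on $r$ and $|B_G(r)|$.
\end{prop}

The proof rests on two lemmas. The first one explains the role of (H2).

\begin{lem}\label{l-product}
Assume (H2), and let $Y$ be a $G$-set such that no integer bounds the cardinality of its orbits. Then there is $C$ such that $nv(n)\le C\vol_{G,\Omega\times Y}(Cn)$ for all $n$. If $K$ has no proper subgroup of finite index, then $C$ depends only on $r$ and $|B_G(r)|$.
\end{lem}

\begin{proof}
Fix $n$, and $z\in\Omega_0$ with $|B_G(z,n)|=v(n)$. Suppose first that the $K$-orbits in $Y$ are unbounded, and choose $y$ with $|B_K(y,n)|\ge n$. For $g\in B_G(n)$ and $k\in B_K(n)$ we have $gk(z,y)=(gz,gky)$. This gives at least $nv(n)$ points within distance $(r+1)n$ of $(z,y)$.

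Suppose now that the $K$-orbits in $Y$ have at most $M$ points. We can take $M=1$ if $K$ has no proper subgroup of finite index. Elements of $K$ move points of $Y$ by at most $rM$ for the distance $d_G$. Choose $y\in Y$ and $g_1,\dots,g_n\in B_G(n)$ with $d_G(y,g_iy)=i$. The set $E=\Omega_1\cap B_G(z,n+r)$ has at least $v(n)/|B_G(r)|$ points. Given $z'\in E$ and $i\le n$, pick $h\in B_G(r)$ with $hg_iz\in E$, and then $k\in B_K(2r(n+r))$ with $khg_iz=z'$. We have $|khg_i|\le(2r^2+1)(n+r)$, and
\[khg_i(z,y)=(z',y')\qquad\text{with}\qquad|d_G(y,y')-i|\le r(M+1).\]
As $i$ varies we obtain at least $n/(2r(M+1)+1)$ points $y'$ for each $z'\in E$. The lemma follows.
\end{proof}

\subsection{Confined subgroups}

A subgroup $\Lambda$ of a group $\Gamma$ is \textbf{confined} if some finite subset of $\Gamma\setminus\{1\}$ meets all conjugates of $\Lambda$. We need one consequence of the description of the confined subgroups of $N$, for which see \cite{SZ} and \cite[Proposition 3.7]{LBMB-ht}.

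\begin{prop}\label{p-confined}
Let $\Omega$ be countably infinite. Every confined subgroup of $\Altf(\Omega)$ contains $\Altf(E)$ for some infinite subset $E\subset\Omega$.
\end{prop}

The product decomposition in the next lemma is modelled on the one obtained for Houghton groups in \cite[\S3.3]{LBMBS}.

\begin{lem}\label{l-dichotomy}
Let $N\rtimes G$ act on a set $X$. Then one of the following holds:
\begin{enumerate}
\item $\vol_{G,\Omega\times\Omega}(n)\le2\vol_{G,X}(n)$ for all $n$;
\item the set of points not fixed by $N$ is isomorphic to $\Omega\times Y$ for some $G$-set $Y$, where $G$ acts diagonally and $N$ acts on the first coordinate only.
\end{enumerate}
\end{lem}

\begin{proof}
Note that (1) holds if, for every $n$ and all distinct $p,q\in\Omega$, we have:
\begin{itemize}
\item[$(*)$] there is $x'\in X$ such that every $g\in B_G(2n)$ fixing $x'$ preserves $\{p,q\}$.
\end{itemize}
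Indeed $gx'\mapsto g\{p,q\}$ is then well defined on $B_G(x',n)$, so that $|B_G((p,p),n)|\le|B_G((p,q),n)|\le2|B_G(x',n)|$.

Suppose that some stabiliser $N_x$ is not confined in $N$. Let $P$ be the set of elements of $B_G(2n)$ that act non-trivially on $\Omega$. The centraliser in $N$ of an element of $P$ is a proper subgroup of an infinite simple group, so it has infinite index. By Neumann's lemma \cite{Neu}, finitely many cosets of subgroups of infinite index cannot cover $N$. We can therefore choose $\sigma_0,\dots,\sigma_{|P|}\in N$ successively so that, for each $g\in P$, the conjugates $g_i=\sigma_i^{-1}g\sigma_i$ are distinct. The elements $g_i^{-1}g_j$, for $g\in P$ and $i\ne j$, form a finite subset of $N\setminus\{1\}$. After moving $x$ in its $N$-orbit, none of them fixes $x$. Each $g\in P$ then fixes $\sigma_ix$ for at most one $i$. Hence some $x'=\sigma_ix$ is fixed by no element of $P$, and $(*)$ holds.

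We may thus assume that every $N_x$ is confined. Given $x$, Proposition \ref{p-confined} provides an infinite set $E$ with $\Altf(E)\le N_x$, which we take maximal. Two distinct maximal sets of this kind are disjoint, because $\Altf(E)$ and $\Altf(E')$ generate $\Altf(E\cup E')$ when $E$ meets $E'$.

Suppose that $|\Omega\setminus E|\ge2$. Pick $u\in\Omega$ at distance greater than $2n$ from $p$ and $q$, and let $W=B_G(2n)\{p,q,u\}$. Since $N$ is highly transitive, after translating $x$ and $E$ by an element of $N$ we have $W\setminus E=\{p,q\}$. If $g\in B_G(2n)$ fixes $x$, it normalises $N_x$, so $gE$ is maximal as well. As $gu\in E\cap gE$, we get $gE=E$. Hence $g\{p,q\}\subset W\setminus E$, and $(*)$ holds again.

In the remaining case, every $N_x$ contains the stabiliser $N_z$ of a point $z\in\Omega$. The latter is a maximal subgroup of $N$, and it determines $z$. So on the set $X'$ of points not fixed by $N$, the equation $N_x=N_{\pi(x)}$ defines an $(N\rtimes G)$-equivariant map $\pi\colon X'\to\Omega$, which is bijective on each $N$-orbit. Let $Y$ be the $G$-set of $N$-orbits in $X'$. Then $x\mapsto(\pi(x),Nx)$ is the isomorphism required in (2).
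\end{proof}

\begin{proof}[Proof of Proposition \ref{p-criterion}]
By (H1) the group $N\rtimes G$ acts on $X^\omega$, and we apply Lemma \ref{l-dichotomy} to this action. In case (1) we conclude by Lemma \ref{l-product} with $Y=\Omega$. The same lemma settles case (2) when the orbits of $Y$ are unbounded. So assume that we are in case (2) and that they are bounded. Being finitely generated, $G$ then acts on $Y$ through a finite quotient, say of order $M$. If $G$ has no proper subgroup of finite index, then $M=1$.

Fix $n$, and $z\in\Omega_0$ with $|B_G(z,n)|=v(n)$. The ball $B_G(z,2M)$ has more than $2M$ points. Hence there are $g_1,g_2,g_3\in B_G(2M)$ that act in the same way on $Y$ and such that the points $z_j=g_jz$ are distinct. Let $c$ be the image under $\iota$ of the cycle $(z_1\,z_2\,z_3)$. Its support in $X^\omega$ is $\{z_1,z_2,z_3\}\times Y$. With indices modulo $3$, we have $c(z_j,y)=g_{j+1}g_j^{-1}(z_j,y)$. So $c$ moves every point by at most $4M$.

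Represent $c$ by a sequence of non-trivial elements $c_i\in G$. Since $X$ is faithful, $c_itc_it^{-1}$ has an orbit with at least $i$ points in $X$. Therefore $ctct^{-1}$ has an infinite orbit in $X^\omega$. By Lemma \ref{l-chain}, a ball of radius $96Mn$ in $X^\omega$ contains $3n$ points of $\supp(c)$, and so $n$ points of $\{z_j\}\times Y$ for some $j$. Their images under the elements of $B_G(n)g_j^{-1}$ form a set of at least $nv(n)$ points. Thus $\vol_{L,X}(99Mn)=\vol_{L,X^\omega}(99Mn)\ge nv(n)$.
\end{proof}

\begin{remark}
The proposition also contains \cite[Theorem 1.5]{LBMBS}. A Houghton group acting on its bouquet of rays $\Omega$ contains $N$, which gives (H1). For (H2), let $\Omega_0$ be the origin and $\Omega_1$ its complement. Take for $K$ the conjugate of the whole group by the bijection $\Omega\to\Omega_1$ that pushes the first ray one step outwards.
\end{remark}

\subsection{Topological full groups}\label{subsec-full}

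Let $\Gcal$ be a finitely generated group acting on a Cantor set $Z$, on which we fix a compatible metric. The action is \textbf{expansive} if there is $\delta>0$ such that any two distinct points are sent at distance at least $\delta$ by some element. The \textbf{topological full group} consists of the homeomorphisms of $Z$ that agree near each point with an element of $\Gcal$. A \textbf{$3$-cycle} is an element of order $3$ of this group that permutes cyclically three disjoint clopen sets and fixes all other points. The $3$-cycles generate the \textbf{alternating full group} $\Asf(\Gcal)$. By a theorem of Nekrashevych \cite[\S5]{Nek}, this group is finitely generated if the action is expansive and all orbits have at least five points. We make these assumptions, and set $G=\Asf(\Gcal)$.

Let $V$ be a clopen set that meets every orbit in at least three points, and let $G_V$ be the group generated by the $3$-cycles supported in $V$. We shall use the following observation:
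\begin{equation}\label{e-germ}
\text{if $g\in\Gcal$ and $z\in V\cap g^{-1}V$, then $g$ agrees near $z$ with an element of $G_V$.}
\end{equation}
To see this, choose $h\in\Gcal$ with $hz\in V\setminus\{z,gz\}$. If $gz\ne z$, use the $3$-cycle that permutes $U,gU,hU$, for a small clopen neighbourhood $U$ of $z$. If $gz=z$, apply the first case to both factors of $g=(gh^{-1})h$. Taking $V=Z$ and using compactness, we see that $d_G$ and $d_\Gcal$ are bi-Lipschitz equivalent on $Z$.

\begin{lem}\label{l-subgroup}
There are a clopen partition $Z=W\sqcup V$, a finitely generated subgroup $K\le G_V$ and an integer $r$ such that $B_G(r)W=B_G(r)V=Z$, and $d_K\le r\,d_G$ on $V$. If no orbit is finite, one can arrange that neither $G$ nor $K$ has a proper subgroup of finite index.
\end{lem}

\begin{proof}
Cover $Z$ by clopen sets $U_1,\dots,U_m$ such that each $U_k$ has four disjoint translates $g_{k,l}U_k$, $0\le l\le3$, with $g_{k,0}=1$. Define inductively $W_k$ as the set of $z\in U_k$ such that none of the four points $g_{k,l}z$ lies in $\bigcup_{k'<k}\bigcup_{l'}g_{k',l'}W_{k'}$. The clopen sets $g_{k,l}W_k$ are pairwise disjoint, and every orbit meets one of them. So every orbit meets $W=\bigcup_kW_k$, and has at least three points in $V=Z\setminus W$. By compactness, $B_\Gcal(r_0)W=B_\Gcal(r_0)V=Z$ for some $r_0$.

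By \eqref{e-germ} and compactness, there are a finite symmetric set $S_0\subset G_V$ and $\varepsilon>0$ with the following property: if $g\in B_\Gcal(2r_0+1)$ and $z\in V\cap g^{-1}V$, then $g$ agrees with an element of $S_0$ on the $\varepsilon$-ball around $z$. Let $K_0=\langle S_0\rangle$. Take $z\in V$ and a product $g=s_n\cdots s_1$ of generators of $\Gcal$. Choose $h_i\in B_\Gcal(r_0)$ with $h_is_i\cdots s_1z\in V$, taking $h_0=1$, and $h_n=1$ if $gz\in V$. In the decomposition
\begin{equation}\label{e-telescope}
h_ng=(h_ns_nh_{n-1}^{-1})\cdots(h_1s_1h_0^{-1}),
\end{equation}
each factor agrees with an element of $S_0$ on the $\varepsilon$-ball around the relevant point of the trajectory of $z$. In particular $d_{K_0}\le d_\Gcal$ on $V$. This proves the first assertion, with $K=K_0$.

Assume now that no orbit is finite, so that every orbit meets $V$ in an infinite set. By \eqref{e-telescope}, $G_V$ is the alternating full group of $K_0\acts V$. This action is expansive. Indeed suppose that $z,z'\in V$ remain $\varepsilon'$-close under $K_0$, where $\varepsilon'<\varepsilon$. By \eqref{e-telescope}, every $g\in\Gcal$ agrees on $\{z,z'\}$ with an element of $B_\Gcal(r_0)K_0$. If $\varepsilon'$ is small enough, it follows that $z,z'$ remain at distance less than $\delta$ under $\Gcal$, so $z=z'$. Hence $G_V$ is finitely generated. We take $K=G_V$, with a generating set containing $S_0$.

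Finally, since the orbits are infinite, for every $m\ge5$ both $G$ and $G_V$ are generated by subgroups isomorphic to $\Alt(m)$: cut a $3$-cycle into $3$-cycles of small support, and complete the three sets permuted by each of them to $m$ disjoint translates (see \cite[\S3.2]{Nek}). So these groups have no non-trivial finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-full}]
Let $O$ be an infinite orbit. Call a point regular if every element of $G$ that fixes it is the identity near it. By Baire's theorem, there are regular points $z_i$ converging to a point $z\in O$. Let $\zeta=(z_i)\in Z^\omega$ and $\Omega=G\zeta$. The stabiliser of $\zeta$ fixes $z$, so $\Omega$ maps equivariantly onto $O$. In particular $\Omega$ is infinite.

We check (H1). Choose a clopen neighbourhood $U_i$ of $z_i$ such that every $g\in B_G(i)$ either is the identity on $U_i$ or satisfies $gU_i\cap U_i=\varnothing$. Let $\sigma\in N$, and let $g_1\zeta,\dots,g_k\zeta$ be distinct points among which lies its support. Write $\sigma(g_l\zeta)=g_{\sigma(l)}\zeta$. For $\omega$-almost all $i$, the sets $g_lU_i$ are disjoint. Let $\sigma_i$ be equal to $g_{\sigma(l)}g_l^{-1}$ on each $g_lU_i$, and to the identity elsewhere. This is a product of $3$-cycles, so $\iota(\sigma)=(\sigma_i)$ lies in $G^\omega$. It does not depend on the choices, because $g\zeta=g'\zeta$ implies that $g$ and $g'$ agree on $U_i$ for almost all $i$. Hence $\iota$ is an injective homomorphism. Replacing each $g_l$ by $gg_l$ shows that it is equivariant.

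Take $W,V,K,r$ from Lemma \ref{l-subgroup}, enlarging $r$ so that $B_G(r)$ contains the generators of $K$. Since balls in $G$ and $K$ are finite, the conclusions of that lemma pass to $Z^\omega$. So (H2) holds with $\Omega_0=\Omega\cap W^\omega$ and $\Omega_1=\Omega\cap V^\omega$. Moreover $B_G(r)\Omega_0=\Omega$, whence
\[v(n+r)\ge\vol_{G,\Omega}(n)\ge\vol_{G,O}(n).\]
Proposition \ref{p-criterion} now gives the gap $n\vol_{\Gcal,O}(n)$.

In case (1), the constant in Proposition \ref{p-criterion} does not depend on $O$, and we take the supremum over all orbits. In the other cases there is an infinite orbit $O$ with $\vol_{\Gcal,O}=\vol_{\Gcal,Z}$. In case (2), a dense orbit has this property because $z\mapsto|B_\Gcal(z,n)|$ is lower semi-continuous. In case (3) a free orbit has it; note that $\Gcal$ is infinite by expansivity. Case (4) follows from (3), as every infinite subshift over $\Z$ has a non-periodic point.
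\end{proof}

\begin{proof}[Proof of Corollary \ref{c-full-shift}]
Let $\Z$ act on $\{0,1\}^\Z\times\Z/5\Z$ by the shift on the first factor and by rotation on the second. This is a transitive shift of finite type, so its topological full group embeds in that of the full shift \cite[Theorem 4]{Salo}. Let $G$ be its alternating full group. By Theorem \ref{t-full}, $G\ast\Z/2\Z$ has a Schreier growth gap $n^2$. But every finitely generated subgroup of the topological full group of a homeomorphism acts on the Cantor set with at most linear growth.
\end{proof}

\subsection{The proof of Theorem \ref{t-counter}}

Let $F$ be the free product of eight groups of order $2$, indexed by the colours $1,\dots,8$.

\subsubsection*{The graphs}
Fix $\ell\ge2$. Let $Y_\ell$ be the cycle $\Z/12\ell\Z$, with edges coloured alternately $7$ and $8$, together with a chord of colour $s$ from $(2s-1)\ell$ to $2s\ell$ for each $s\le6$. Let $T_\ell$ be the grid $\{0,\dots,\ell\}^3$ with a ray attached at a corner, coloured by $1,\dots,6$. We let $F$ act on $O_\ell=Y_\ell\times T_\ell$ as follows. The colours $7$ and $8$ act on the first coordinate. A colour $s\le6$ sends $(y,u)$ to $(sy,su)$ if $sy\ne y$, and fixes it otherwise. The graph $O_\ell$ is connected, and the projection $\pi\colon O_\ell\to Y_\ell$ is an equivariant covering. Since $Y_\ell$ has girth greater than $\ell$, distinct points of a fibre of $\pi$ are at distance greater than $\ell$.

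Along a geodesic of $O_\ell$, two lifts of chords are separated by at least $\ell$ edges. So $\vol_{O_\ell}(n)\lesssim n$ for $n\le\ell$, and $\vol_{O_\ell}(n)\le12\ell\vol_{T_\ell}(\lfloor n/\ell\rfloor+1)$ in general. Therefore
\begin{equation}\label{e-Ol}
\vol_{O_\ell}(n)\lesssim n+\min(n^3/\ell^2,\ \ell^4).
\end{equation}
Distinguishing the cases $\ell\ge\sqrt n$ and $\ell<\sqrt n$, we deduce that $\vol_{O_\ell}(n)\lesssim n^2$, and that
\begin{equation}\label{e-52}
\min(n,\ell)\vol_{O_\ell}(n)\lesssim n^{5/2},\qquad\qquad\frac n\ell\vol_{O_\ell}(n)\lesssim n^{5/2}.
\end{equation}
The \textbf{core} $Y_\ell\times\{0,\dots,\ell\}^3$ has at least $\ell^4$ points and diameter $O(\ell^2)$. Hence $\sup_\ell\vol_{O_\ell}(n)\simeq n^2$. On the other hand, if $o$ is at distance at least $\ell^4$ from the core, then $|B_{O_\ell}(o,n)|\lesssim n$. This follows from \eqref{e-Ol} if $n\ge\ell^4$, and otherwise from the same count with $T_\ell$ replaced by its ray.

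\subsubsection*{The action}
In what follows $O$ is either some $O_\ell$ or an arbitrary ray coloured by $1,\dots,8$. A \textbf{marking} of $O$ is a finite subset $P$, required to be at distance at least $2\ell^4$ from the core if $O=O_\ell$. For $o\in O$ define $\xi_{o,P}\in\{0,1\}^F$ by $\xi_{o,P}(\gamma)=1_P(\gamma o)$. For the shift action $(\gamma\xi)(\gamma')=\xi(\gamma'\gamma)$, we have $\gamma\xi_{o,P}=\xi_{\gamma o,P}$. Let $Z_0$ be the closure of the set of all $\xi_{o,P}$. It contains the zero configuration $0$.

Call $P$ \textbf{rigid} if $o\mapsto\xi_{o,P}$ is injective. The fibres of this map are permuted transitively by $F$, and $P$ is a union of fibres. So singletons are rigid. So is every $P$ of prime cardinality such that, for some colour $s$, the set $sP$ meets $P$ and differs from it. Any marking can be enlarged to one of the latter kind by adding arbitrarily distant points: take both ends of an edge, only one end of another edge of the same colour, and enough further points. Hence $Z_0$ is a Cantor set, and the $\xi_{o,P}$ with $P$ rigid are dense in it.

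Let $\Gcal=F\times\Z/5\Z$ act on $Z=Z_0\times\Z/5\Z$. This action is expansive, and its orbits have at least five points. A rigid marking of $O$ gives an orbit isomorphic to $O\times\Z/5\Z$, which we also call rigid. Rigid orbits have dense union, so $\vol_{\Gcal,Z}(n)\simeq n^2$ by lower semi-continuity. Let $G=\Asf(\Gcal)$. By Proposition \ref{p-gluing}, it remains to show that $G\in\D(n^{5/2})$.

A non-trivial $\gamma\in F$ moves the origin $o$ of some coloured ray. It then moves the configurations $\xi_{o,\{p\}}$, which tend to $0$ as $p$ goes to infinity. Hence each $g\in G$ agrees near $(0,i)$ with a \emph{unique} element $\theta(g,i)\in\Gcal$. For every $F$-set $Y$, the formula $g(y,i)=\theta(g,i)(y,i)$ therefore defines an action of $G$ on $\widehat Y=Y\times\Z/5\Z$. Fix $r$ such that every generator $s$ of $G$ agrees locally with elements of $B_\Gcal(r)$, and acts as $\theta(s,i)$ on $(\xi,i)$ whenever $\xi$ vanishes on $B_F(r)$.

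Let $X$ be the disjoint union of the sets $\widehat{I_w}$ for $w\in F$, of all rigid orbits $R$, and of the products $R\times\widehat{Y_\ell}$ for the rigid orbits $R$ that come from $O_\ell$. Since $\vol_{Y_\ell}(n)\lesssim\min(n,\ell)$, the first estimate in \eqref{e-52} gives $\vol_{G,X}(n)\lesssim n^{5/2}$.

\subsubsection*{Displacement}
Let $g\ne1$. We look for $x\in X$ satisfying \eqref{e-D} with $\varphi(n)=n^{5/2}$. Suppose first that $\theta(g,i)=(w,k)$ is non-trivial for some $i$. Then $g$ moves $(e,i)\in\widehat{I_w}$ by at least $\max(1,|w|/r)$, while $\widehat{I_w}$ has $5(|w|+1)$ points. So this point will do.

Otherwise $g$ acts trivially on every $\widehat Y$. It sends some point $z=(o,i)$ of a rigid orbit $R=O\times\Z/5\Z$ to a point $(o',i')\ne z$. If $O$ is a ray, or if $O=O_\ell$ and $o$ is at distance at least $\ell^4$ from the core, then $|B_G(z,n)|\lesssim n$ and we take $x=z$. So we may assume that $O=O_\ell$ and that $o$ is at distance greater than $\ell^4$ from the marking.

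If $(\pi(o'),i')=(\pi(o),i)$, then $d_G(z,gz)\ge\ell/r$. We again take $x=z$, and use the second estimate in \eqref{e-52}.

If not, call \textbf{aligned} the points of $R\times\widehat{Y_\ell}$ of the form $((p,j),(\pi(p),j))$, and let $x$ be the aligned point above $z$. A generator of $G$ sends such a point to an aligned point whenever $p$ is at distance greater than $r$ from the marking. So all points within distance $\ell^4/r$ of $x$ are aligned. But $gx=((o',i'),(\pi(o),i))$ is not. Thus $d_G(x,gx)\ge\ell^4/r$, whereas $|B_G(x,n)|\lesssim\ell\vol_{O_\ell}(rn)$. The second estimate in \eqref{e-52} gives \eqref{e-D} once more. \qed

\section{Free products with prescribed growth}\label{sec-range}

\subsection{Two lemmas}

The first lemma concentrates a given growth around one vertex.

\begin{lem}\label{l-pointed}
For every growth function $f$, there are an infinite connected graph $T$ of bounded degree, a vertex $p$ and an integer $\kappa$ such that $\vol_T(n)\le\kappa f(\kappa n)$ and $f(n)\le\kappa|B_T(p,\kappa n)|$ for all $n$.
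\end{lem}

\begin{proof}
Let $T_0$ be a graph of bounded degree with $v=\vol_{T_0}\simeq f$. Let $r_1=1$, and let $r_{i+1}$ be the least power of $2$ with $v(r_{i+1})\ge2v(r_i)$. Take disjoint copies $B_i$ of balls of $T_0$ of radius $r_i$ and cardinality $v(r_i)$. Form $T$ by identifying the centre of $B_i$ with the vertex $r_i$ of the ray $\{0,1,2,\dots\}$, and let $p=0$.

A ball of radius $n$ in $T$ meets at most one $B_i$ with $r_i>2n$, in at most $v(2n)$ points. The $B_i$ with $r_i\le2n$ have at most $2v(2n)$ points in total. So $\vol_T(n)\le2n+1+3v(2n)\le4v(2n)$. Conversely, let $r$ be the power of $2$ in $[n,2n)$, and let $r_i\le r<r_{i+1}$. Then $B_T(p,4n)$ contains $B_i$, and $|B_i|\ge v(r)/2\ge v(n)/2$.
\end{proof}

The second lemma will replace the study of confined subgroups. Unlike the latter, it applies at a single scale.

\begin{lem}\label{l-commuting}
Let a direct product $A_1\times\dots\times A_m$ act on a set. Let $a_i,b_i\in A_i$, and suppose that a point $x$ is moved by all the commutators $[a_i,b_i]$. Then there are at least $\binom{\lceil m/7\rceil}{2}$ points of the form $uu'x$ with $u,u'\in\{a_1,b_1,\dots,a_m,b_m\}$.
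\end{lem}

\begin{proof}
Let $\Lambda$ be the stabiliser of $x$. Call $u\in A_i$ \emph{removable} if, for every set $E$ of at most three indices other than $i$, some element of $\Lambda$ has $i$-th coordinate $u$ and at most three other non-trivial coordinates, none of them in $E$. If $a_i$ and $b_i$ were both removable, we would find two elements of $\Lambda$ with $i$-th coordinates $a_i$ and $b_i$, and with no other non-trivial coordinate in common. Their commutator would be $[a_i,b_i]$, which is not in $\Lambda$. So some $u_i\in\{a_i,b_i\}$ is not removable. Let $E_i$ be a set of indices that witnesses this.

Join each $i$ to the elements of $E_i$. Every subgraph of the resulting graph has average degree at most $6$, so its vertices can be properly coloured with $7$ colours. Let $I$ be an independent set with $|I|\ge m/7$. Take two distinct pairs $\{i,i'\}$ and $\{k,k'\}$ in $I$, say with $i\notin\{k,k'\}$. The element $(u_ku_{k'})^{-1}u_iu_{i'}$ has $i$-th coordinate $u_i$ and at most three other non-trivial coordinates, none in $E_i$. So it is not in $\Lambda$, that is, $u_iu_{i'}x\ne u_ku_{k'}x$.
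\end{proof}

\subsection{The construction}

Let $f$ and $\rho$ be as in Theorem \ref{t-range}. The function $\varphi(n)=nf(n)/\rho(n)$ is non-decreasing, and $f(n)\le\varphi(n)\le nf(n)$. Take $T,p,\kappa$ from Lemma \ref{l-pointed}. Colour $T$, and list its vertices by non-decreasing distance from $p$. For $j\ge1$ set
\[R_j=\sup\{n:\rho(n)\le2^j\}.\]
Let $T_j$ be the subgraph induced on the first $\lceil f(R_j)\rceil$ vertices, with $T_j=T$ if $R_j=\infty$. Let $\Gamma_j$ be obtained from $T_j$ by attaching at $p$:
\begin{itemize}
\item an edge of a new colour $\tau$, leading to a new vertex $o$;
\item a cycle of length $2^{j+1}$, whose edges have alternately two new colours $s_1,s_2$.
\end{itemize}
Let $q_j$ be the vertex of the cycle opposite to $p$. By construction,
\begin{equation}\label{e-lower}
|B_{\Gamma_j}(o,\kappa n+1)|\ge f(n)/\kappa\qquad\text{for }n\le R_j.
\end{equation}
We also have, uniformly in $j$ and $n$,
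\begin{equation}\label{e-upper}
\vol_{\Gamma_j}(n)\lesssim f(\kappa n),\qquad\qquad n\vol_{\Gamma_j}(n)\lesssim2^j\varphi(\kappa n).
\end{equation}
Indeed $\vol_{\Gamma_j}(n)\lesssim f(k)+\min(n,2^j)$, where $k=\min(\kappa n,R_j)$. This gives the first estimate. The second follows because $f/\rho$ is non-decreasing, hence bounded below, and $f(k)\le2^j(f/\rho)(k)\le2^j(f/\rho)(\kappa n)$.

Let $F$ be the free product of groups of order $2$ indexed by all these colours. We record two properties of its actions on the graphs $\Gamma_j$.
\begin{itemize}
\item[(P1)] The group $F$ induces all finitely supported permutations of $\Gamma_j$. A transposition of two points of $B_{\Gamma_j}(o,n)$ is induced by an element of length at most $6n$.
\item[(P2)] The element $\gamma_j=(s_2s_1)^{2^{j-1}}\tau$ sends $o$ to $q_i$ in $\Gamma_i$ if and only if $i=j$.
\end{itemize}
For (P1), let $z\ne o$, and let $\gamma$ be read along a geodesic from $p$ to $z$. It does not involve $\tau$, so it fixes $o$, and $\gamma\tau\gamma^{-1}$ acts as the transposition $(o\,z)$. Any other transposition is a product of three of these. Property (P2) holds because $2^j\equiv2^i\pmod{2^{i+1}}$ exactly when $i=j$.

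Let $A=\Alt(5)$ and $\widetilde A=A\times(\Z/3\Z)^2$. Consider the elements
\[a_0=((1\,2\,3),(1,0)),\qquad b_0=((3\,4\,5),(0,1)).\]
The commutator subgroup of $\langle a_0,b_0\rangle$ is $A$, while $\langle a_0\rangle$ and $\langle b_0\rangle$ meet $A$ trivially. Define
\[X=\bigsqcup_{j\ge1}X_j\ \sqcup\bigsqcup_{w\in F}X_w,\qquad X_j=\Gamma_j\times\widetilde A,\qquad X_w=I_w\times(\Z/3\Z)^2.\]
The group $F$ acts on the first coordinates. We define two more permutations $a$ and $b$ of $X$. On $X_j$, the permutation $a$ is left multiplication by $a_0$ on the fibre over $o$, and $b$ is left multiplication by $b_0$ on the fibre over $q_j$. On $X_w$, they add respectively $(1,0)$ and $(0,1)$ on the fibre over $e$. Both fix all other points. Let $G$ be the group of permutations of $X$ generated by $F$, $a$ and $b$.

By \eqref{e-upper} we have $G\in\Class(f)$. If $\rho$ is unbounded, all orbits in $X$ are finite, so $G$ is residually finite.

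\subsection{The proof of Theorem \ref{t-range}}

In view of Proposition \ref{p-gluing}, the theorem follows from the next two propositions.

\begin{prop}
The group $G$ belongs to $\D(\varphi)$.
\end{prop}

\begin{proof}
We have $\vol_{G,X}\preccurlyeq f\le\varphi$. Let $g\ne1$. Represent $g$ by a word, and let $(\mu,\gamma)$ be the value of this word in the wreath product $(\Z/3\Z)^2\wr F$, where $a$ and $b$ stand for the two lamp generators at the identity. Thus $\gamma\in F$, and $\mu\colon F\to(\Z/3\Z)^2$ has finite support.

If $\gamma\ne1$, take $w=\gamma$. Then $g$ moves the point $(e,0)\in X_w$ by at least $|w|$. If $\gamma=1$ and $\mu\ne0$, take $w$ of maximal length with $\mu(w)\ne0$ (compare the unique moves of \cite{Salo}). On the fibre of $X_w$ over $we$, the element $g$ adds $\sum_{u:\,ue=we}\mu(u)=\mu(w)$. A path between distinct points of this fibre must use an edge over $e$, so $g$ moves these points by at least $2|w|+1$. In both cases \eqref{e-D} holds, since $|X_w|=9(|w|+1)$.

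Suppose finally that $(\mu,\gamma)$ is trivial. Then $g$ is trivial on each $X_w$. On each fibre of each $X_j$ it is left multiplication by an element of $\widetilde A$ with trivial image in $(\Z/3\Z)^2$. So there are $j$, $z\in\Gamma_j$ and $u\in A\setminus\{1\}$ such that $g(z,1)=(z,u)$. Since $u$ lies neither in $\langle a_0\rangle$ nor in $\langle b_0\rangle$, a path from $(z,1)$ to $(z,u)$ visits both the fibre over $o$ and the fibre over $q_j$. Its length is therefore at least $2^j$, and \eqref{e-D} follows from \eqref{e-upper}.
\end{proof}

\begin{prop}
The group $G$ has a Schreier growth gap $f$. For every non-trivial finitely generated group $H$, the group $G\ast H$ has a Schreier growth gap $\varphi$.
\end{prop}

\begin{proof}
Fix $n$, and let $j\ge1$ be least such that $\rho(n)\le2^j$. Then $n\le R_j$ and $2^j\le2\rho(n)\le2n$. Let $B=B_{\Gamma_j}(o,\kappa n+1)$ and $m=|B|$. By \eqref{e-lower} we have $m\gtrsim f(n)$.

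For $u\in A$ and $z\in\Gamma_j$, let $u_z$ be left multiplication by $u$ on the fibre of $X_j$ over $z$, extended by the identity to $X$. By (P2), the elements $a$ and $\gamma_j^{-1}b\gamma_j$ have disjoint supports in $X_i$ for $i\ne j$. They also commute on every $X_w$. On $X_j$ they act as $a_0$ and $b_0$ on the fibre over $o$. Writing $u$ as a fixed product of commutators of words in $a_0,b_0$, we see that $u_o\in G$ and $|u_o|\lesssim2^j\lesssim\rho(n)$. Since $\gamma u_z\gamma^{-1}=u_{\gamma z}$ for $\gamma\in F$, all the $u_z$ belong to $G$, and $|u_z|\lesssim n$ for $z\in B$. Let $c\in A$ be the commutator of $(1\,2\,3)$ and $(3\,4\,5)$, which is non-trivial.

Let $Y$ be a faithful $G$-set. For $y\in Y$ put $Q(y)=\{z\in\Gamma_j:c_zy\ne y\}$, so that $Q(\gamma y)=\gamma Q(y)$ for $\gamma\in F$.

Suppose that $|Q(y)|\ge2$ for some $y$. We claim that some ball of radius $O(n)$ in $Y$ has $\gtrsim m^2$ points. If $|Q(y)|\ge m/2$, then by (P1) we may translate $y$ so that $|Q(y)\cap B|\ge m/2$. The claim follows from Lemma \ref{l-commuting}, applied to the copies of $A$ over the points of $Q(y)\cap B$. If $|Q(y)|<m/2$, we translate $y$ so that $Q(y)\subset B$, and fix two points of $Q(y)$. By (P1), an element of $F$ of length $O(n)$ exchanges them with any two points of $B\setminus Q(y)$ and fixes the rest of $\Gamma_j$. So $Q$ takes at least $\binom{\lceil m/2\rceil}{2}$ values on a ball of radius $O(n)$, which proves the claim. Since
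\[m^2\gtrsim nf(n)\ge\varphi(n)\ge f(n),\]
both required lower bounds hold at the scale $n$ in this case.

Otherwise the supports of the $c_z$ in $Y$ are pairwise disjoint. For $z\in B$, the support of $c_z$ is the image of the non-empty set $\supp(c_o)$ under an element of length at most $\kappa n+1$. Hence $\vol_{G,Y}(\kappa n+1)\ge m\gtrsim f(n)$. Assume moreover that $Y$ is a faithful $(G\ast H)$-set. By Lemma \ref{l-chain} with $D=|c_o|\lesssim\rho(n)$, some ball of radius $O(n)$ contains $\lceil n/\rho(n)\rceil$ points of $\supp(c_o)$. Their translates into the supports of the $c_z$, $z\in B$, give at least $mn/\rho(n)\gtrsim\varphi(n)$ distinct points in a ball of radius $O(n)$.

All the constants are independent of $n$, so the proposition follows.
\end{proof}

\subsection{The stability problem}

To pass from growth functions to arbitrary functions we use the following elementary lemma. For finer constructions of trees with prescribed growth, see \cite{KW}.

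\begin{lem}\label{l-largest}
Let $f$ be non-decreasing, with $f(n)\ge n$. Then $\underline f\le2f$, the function $\underline f$ is equivalent to a growth function, and every growth function $v\preccurlyeq f$ satisfies $v\preccurlyeq\underline f$. In particular $\Class(f)=\Class(\underline f)$.
\end{lem}

\begin{proof}
Taking $r=n$ in the definition gives $\underline f\le2f$. Write $\underline f(n)=n2^{n\lambda(n)}$, where
\[\lambda(n)=\min_{1\le r\le n}\frac1r\log_2\frac{2f(r)}r\ \in\ [1/n,\lambda(1)].\]

Let $v=\vol_T$ be unbounded, with $v(n)\le Cf(Cn)$. For $s\ge1$, a ball of radius $3s$ in $T$ is covered by at most $v(4s)/s$ balls of radius $2s$. Indeed, take a maximal subset of it with mutual distances greater than $2s$. If it has at least two points, the balls of radius $s$ around them are disjoint, have at least $s$ points each, and lie in a ball of radius $4s$. By induction, a ball of radius $(k+2)s$ is covered by at most $(v(4s)/s)^k$ balls of radius $2s$. Hence
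\begin{equation}\label{e-submult}
v(n)\le s\,(v(4s)/s)^{n/s}\qquad\text{for }n\ge s.
\end{equation}
Let $n'=C'n$, where $C'$ is a large integer depending only on $C$ and $v(1)$. Let $r\le n'$ attain the minimum $\lambda=\lambda(n')$. Then $2^{r\lambda}=2f(r)/r\ge2$. Put $s=\lfloor r/(4C)\rfloor$, and distinguish three cases.
\begin{itemize}
\item If $s=0$, then $\lambda\ge1/(4C)$, and $v(n)\le v(1)^n\le2^{n'\lambda}$.
\item If $s>n$, then $v(n)\le Cf(r)\le Cr2^{r\lambda}$.
\item If $1\le s\le n$, then $s\ge r/(8C)$, so $v(4s)/s\le4C^22^{r\lambda}\le2^{C_1r\lambda}$ with $C_1=\log_2(8C^2)$. By \eqref{e-submult}, $v(n)\le n2^{8CC_1n\lambda}$.
\end{itemize}
In each case $v(n)\le C\underline f(n')$. So $v\preccurlyeq\underline f$.

Now fix $n$, and let $\lambda=\lambda(n)$, $k=\lfloor n\lambda\rfloor$ and $\ell=\lceil1/\lambda\rceil\le n$. Take the rooted binary tree of depth $k$, subdivide each edge into $\ell$ edges, and attach a path of length $n$ to each leaf. This tree has radius $O(n)$. Its number of vertices lies between $n2^k\ge\underline f(n)/2$ and $3n2^k\le6f(n)$. Its branch points have degree $3$ and are at least $\ell$ apart, so a ball of radius $r\le n$ has at most $1+6r2^{r\lambda}\le13f(r)$ points. The growth $v$ of the disjoint union of these trees thus satisfies $\underline f\preccurlyeq v\le13f$. By the first part, $v\simeq\underline f$.
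\end{proof}

\begin{proof}[Proof of Theorem \ref{t-stability}]
Let $v\simeq\underline f$ be a growth function, so that $\Class(f)=\Class(v)$. If $f$ is itself a growth function, then $v\simeq f$. If $nv(n)\preccurlyeq f(n)$, then $\Class(f)\subset\D(nv(n))\subset\D(f)$, and $\Class(f)$ is closed under free products by Proposition \ref{p-gluing}.

Conversely, assume that $\Class(f)$ is closed under free products. Theorem \ref{t-range} with $\rho=1$ gives $G\in\Class(f)$ such that $G\ast G$ has a sharp gap $nv(n)$. Hence $nv(n)\preccurlyeq f(n)$. Being a sharp gap, $nv(n)$ is a growth function, so $nv(n)\preccurlyeq v(n)$ by Lemma \ref{l-largest}. Thus $v(C^{k+1})\ge C^{k-1}v(C^k)$ for some $C\ge2$ and all $k$. It follows that $\log v(n)\gtrsim(\log n)^2$ for large $n$, and the same then holds for $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-exponents}]
The inequalities are necessary because $G\le G\ast G$, and by Proposition \ref{p-gluing}. For the converse, let $f(n)=n^\alpha$. The sequence $\frac1r\log_2(2r^{\alpha-1})$ is positive and eventually decreases to $0$, so $\underline f(n)=2f(n)$ for large $n$. By Lemma \ref{l-largest}, $f$ is a growth function. Apply Theorem \ref{t-range} with $\rho(n)=n^{\alpha+1-\beta}$.
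\end{proof}

\end{document}
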